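\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage[french,english]{babel}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{THM}{Th\'eor\`eme}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\Fol}{\mathrm{Fol}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fL}{\mathfrak{L}}

\title[On the number of foliations]{On the number of foliations carried by a complex manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a connected complex manifold of dimension $n$ carries either at most $n$ singular foliations of codimension one, or a continuum of them. We describe the set of these foliations when all meromorphic functions are constant. For foliations of dimension $4$, no polynomial bound holds.

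\smallskip

\selectlanguage{french}
\noindent{\bf R\'esum\'e. Sur le nombre de feuilletages port\'es par une vari\'et\'e complexe.}
Une vari\'et\'e complexe connexe de dimension $n$ porte au plus $n$ feuilletages singuliers de codimension un, ou bien un continuum. Nous d\'ecrivons leur ensemble lorsque les fonctions m\'eromorphes sont constantes. Pour les feuilletages de dimension $4$, il n'y a pas de borne polynomiale.
\end{abstract}

\maketitle

\selectlanguage{french}
\section{Introduction}
Soit $S$ une vari\'et\'e complexe connexe de dimension $n\ge2$, compacte ou non, et soit $\Fol(S)$ l'ensemble de ses feuilletages holomorphes singuliers de codimension un. Cet ensemble est infini si $S$ est projective, mais il peut \^etre vide \cite{FL,FLP}, et son cardinal peut prendre chacune des valeurs $0,\dots,n$ (voir \cite{FR}). Nous montrons qu'aucune autre valeur finie n'est possible. Les syst\`emes lin\'eaires, pinceaux et coniques de feuilletages sont d\'efinis dans la section suivante.

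\begin{THM}
Soit $S$ une vari\'et\'e complexe connexe de dimension $n\ge 2$.
\begin{itemize}
\item Si $\Fol(S)$ a plus de $n$ \'el\'ements, il contient un pinceau ou une conique, et il a donc la puissance du continu.
\item Si toute fonction m\'eromorphe sur $S$ est constante, $\Fol(S)$ est r\'eunion d'au plus $n$ parties, dont chacune est un syst\`eme lin\'eaire ou une conique.
\end{itemize}
\end{THM}

En revanche, il existe des vari\'et\'es de dimension $10m+4$ portant exactement $2^m$ feuilletages de dimension $4$.

\selectlanguage{english}
\section{Introduction}
Let $S$ be a connected complex manifold of dimension $n\ge2$, compact or not, and let $\Fol(S)$ be the set of its singular holomorphic foliations of codimension one. We ask how many elements this set can have. If $S$ has two meromorphic functions with $df\wedge dg\neq0$, the forms $a\,df+b\,dg$ provide a continuum. Without such functions the set may be very small. Some neighborhoods of rational curves carry no foliation at all \cite{FL,FLP}. Falla Luza and Rosas \cite{FR} recently obtained each of the values $0,\dots,n$ on a neighborhood of a copy of any connected curve of $\Pp^n$.

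Two related upper bounds are known. It is shown in \cite{FR} that a manifold with finitely many \emph{distributions} of codimension one has at most $n$ of them. This does not bound the number of foliations, because a manifold with finitely many foliations may have infinitely many distributions (see Section \ref{sec:examples}). On a \emph{projective} manifold, Barbosa and Pereira \cite[Theorem D]{BP} proved that a foliation of codimension $q$ is contained either in at most $q$ foliations of codimension one, or in infinitely many. These results leave open whether a finite set $\Fol(S)$ can have more than $n$ elements. We prove that it cannot.

An element of $\Fol(S)$ is defined by a non-zero meromorphic section $\omega$ of $\Omega^1_S\otimes L$, for some line bundle $L$, which is \emph{integrable}: $\omega\wedge d\omega=0$. Foliations defined by $\omega_1,\dots,\omega_k$ are in \emph{general position} if $\omega_1\wedge\dots\wedge\omega_k\neq0$. Suppose this is so, with the same $L$ for all the forms. If all their linear combinations over $\CC$ are integrable, the resulting family is a \emph{linear system}. It is a point when $k=1$ and a \emph{pencil} when $k=2$. If $k=3$ and all the forms $a^2\omega_1+ab\,\omega_2+b^2\omega_3$ with $(a:b)\in\Pp^1$ are integrable, they define a \emph{conic}.

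\begin{thm}\label{main}
Let $S$ be a connected complex manifold of dimension $n\ge2$.
\begin{itemize}
\item If $\Fol(S)$ has more than $n$ elements, then it contains a pencil or a conic, and so it has the cardinality of the continuum.
\item If every meromorphic function on $S$ is constant, then $\Fol(S)$ is a union of at most $n$ subsets, each of which is a linear system or a conic.
\end{itemize}
\end{thm}

Together with \cite{FR}, this determines all possible cardinalities of $\Fol(S)$. The pencil or conic inherits the symmetries of the foliations we start from. As a consequence, the theorem of Barbosa and Pereira holds on every complex manifold, and there is an analogous bound for foliations invariant by a meromorphic map (Corollary \ref{cor:relative}). Foliations of intermediate dimension behave differently. For each $p\ge4$, those of dimension $p$ can be parametrized by an arbitrary projective algebraic set (Theorem \ref{thm:murphy}).

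The proof extends the classical remark that three foliations which are not in general position lie in a pencil (see \cite{Cer} for pencils, and \cite{PP} for larger spaces of integrable forms). With more foliations a torsion appears, and we use it to produce global meromorphic $1$-forms. We then apply Lie's classification of actions on the line over a field of meromorphic functions, an idea taken from \cite{CLLPT}. The examples rely on the leaf space construction of \cite{FLP}.

\section{Normal form}\label{sec:normal}
We write $\MM(S)$ for the field of meromorphic functions on $S$. A distribution is a coherent subsheaf of $T_S$ with torsion free quotient, and it is a foliation if it is closed under the bracket. It is determined by its restriction to any non-empty open set. The identity theorem and Cramer's rule give the following principle, in which $E$ is a vector bundle and the $L_i$ are line bundles.

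\smallskip
\noindent $(*)$ \emph{Let $s_i$, $0\le i\le m$, be meromorphic sections of $E\otimes L_i$, with $s_1,\dots,s_m$ independent at a generic point. If $s_0$ lies in their span over some non-empty open set, then $s_0=\sum_{i\ge1} f_is_i$ for unique meromorphic sections $f_i$ of $L_0\otimes L_i^{-1}$ on the whole of $S$.}
\smallskip

Let $W$ be a complex vector space of meromorphic sections of $\Omega^1_S\otimes L$, with a basis of integrable forms $\omega_1,\dots,\omega_k$ in general position, $k\ge2$. We call $W$ \emph{indecomposable} if there is no splitting $W=W'\oplus W''$ into non-zero subspaces such that $W'\cup W''$ contains all the integrable elements of $W$. A \emph{circuit} is a minimal finite subset of $\Fol(S)$ which is not in general position. It has at least three elements.

\begin{lemma}\label{lem:circuit}
A circuit $\{\FF_0,\dots,\FF_k\}$ can be defined by meromorphic sections $\omega_i$ of one bundle $\Omega^1_S\otimes L$ such that $\omega_0=\omega_1+\dots+\omega_k$. The form $\omega_0$ may be prescribed, and the span of the $\omega_i$ is indecomposable.
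\end{lemma}

\begin{proof}
Start with any defining forms. By $(*)$ we have $\omega_0=\sum f_i\omega_i$, and by minimality no $f_i$ is zero. Replace $\omega_i$ by $f_i\omega_i$. In a splitting as above, $W'$ and $W''$ would be spanned by complementary non-empty subsets of $\{\omega_1,\dots,\omega_k\}$. Then $\omega_0$ would belong to neither.
\end{proof}

Fix an indecomposable $W$, and let $\GG$ be the foliation of codimension $k$ given by $\omega_1=\dots=\omega_k=0$. Choose a small polydisc $B\subset S$ on which $L$ is trivial, the $\omega_i$ are holomorphic and independent at every point, and $\GG$ is given by a coordinate projection $B\to B'\subset\CC^k$. A function or form is \emph{basic} if its restriction to $B$ is pulled back from $B'$.

\begin{thm}\label{thm:normal}
Either all elements of $W$ are integrable, or there is a non-zero meromorphic section $\sigma$ of $L^{-1}$ such that the meromorphic $1$-forms $\theta_i=\sigma\omega_i$ are basic and satisfy
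\begin{equation}\label{eq:normal}
d\theta_i=\sum_{j\neq i}c_{ij}\,\theta_j\wedge\theta_i,\qquad c_{ij}\in\MM(S)\ \text{basic}.
\end{equation}
\end{thm}

\begin{proof}
After shrinking $B$, we can trivialize $L$ on $B$ so that $\omega_1$ is closed. Let $v$ be a holomorphic vector field on $B$ tangent to $\GG$. If $\omega\in W$ is integrable, contracting $\omega\wedge d\omega=0$ with $v$ shows that the Lie derivative $\mathcal L_v\omega=\iota_vd\omega$ is a multiple of $\omega$.

Given $x\in B$, identify $W$ with the space of its values at $x$. Then $\omega\mapsto(\mathcal L_v\omega)(x)$ is a diagonalizable endomorphism of $W$, and every non-zero integrable element is an eigenvector. Since $W$ is indecomposable, this endomorphism is scalar. It kills $\omega_1$, so it is zero. Thus $\iota_v\omega=0$ and $\mathcal L_v\omega=0$ for all $\omega\in W$, which means that all elements of $W$ are basic in this trivialization. By integrability,
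$$d\omega_i=\sum_{j\ne i}a_{ij}\,\omega_j\wedge\omega_i$$
for some functions $a_{ij}$ on $B'$.

For $i\neq l$, the expression $T_{il}=\omega_l\wedge d\omega_i+\omega_i\wedge d\omega_l$ is multiplied by $h^2$ when both forms are multiplied by a function $h$. It is therefore a meromorphic section of $\Omega^3_S\otimes L^2$ on $S$. On $B$ we have
\begin{equation}\label{eq:torsion}
T_{il}=\sum_{j\neq i,l}(a_{ij}-a_{lj})\,\omega_j\wedge\omega_i\wedge\omega_l .
\end{equation}
If all the $T_{il}$ vanish, then every $\omega=\sum\lambda_i\omega_i$ is integrable, because $\omega\wedge d\omega=\sum_{i<l}\lambda_i\lambda_lT_{il}$. Otherwise some coefficient $\sigma=a_{ij}-a_{lj}$ in \eqref{eq:torsion} is non-zero. By $(*)$ it extends to a meromorphic section of $L^{-1}$ on $S$. The forms $\theta_i=\sigma\omega_i$ are basic and integrable, so \eqref{eq:normal} holds on $B$ with basic meromorphic coefficients. These extend to $S$ by $(*)$.
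\end{proof}

Until the end of this section we assume that we are in the second case. If $f\in\MM(S)$ is basic, then $df=\sum f_i\theta_i$, where the $f_i$ are basic and belong to $\MM(S)$ by $(*)$. Let $K$ be the field generated over $\CC$ by the $c_{ij}$ and all their iterated derivatives $f\mapsto f_i$. Put
$$V=K\theta_1\oplus\dots\oplus K\theta_k,\qquad\text{so that}\quad dK\subset V,\quad dV\subset\textstyle\bigwedge^2_KV .$$

\begin{remark}\label{rem:sym}
Let $\varphi$ be a biholomorphism between connected open subsets of $S$. Suppose that, in local trivializations of $L$, we have $\varphi^*\omega_i=h\,\omega_i$ with $h$ independent of $i$. Then $\varphi^*T_{il}=h^2T_{il}$, and \eqref{eq:torsion} gives $\varphi^*\sigma=\sigma/h$. Hence $\varphi$ fixes the $\theta_i$, and with them every element of $K$ and of $V$.
\end{remark}

We recall Lie's classification in algebraic form (see \cite{Hof}), with a proof because the ground field will be $K$. Write $e_i=z^i\partial_z$.

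\begin{lemma}\label{lem:lie}
Let $\fg$ be a finite dimensional Lie algebra over a field of characteristic zero. Let $\fh$ be a subalgebra of codimension one, and let $\fa$ be the largest ideal of $\fg$ contained in $\fh$. Then, for some $r\in\{0,1,2\}$, there is an isomorphism $\fg/\fa\simeq\langle e_0,\dots,e_r\rangle$ sending $\fh/\fa$ onto $\langle e_1,\dots,e_r\rangle$.
\end{lemma}

\begin{proof}
We may assume $\fa=0$. Put $\fh_{-1}=\fg$, $\fh_0=\fh$, and $\fh_{i+1}=\{Y\in\fh_i:[\fg,Y]\subset\fh_i\}$ for $i\ge0$. The Jacobi identity gives $[\fh_i,\fh_j]\subset\fh_{i+j}$. The intersection of the $\fh_i$ is an ideal, hence zero.

Fix $X\notin\fh$. For $i\geq0$, the map $\mathrm{ad}\,X$ injects $\fh_i/\fh_{i+1}$ into $\fh_{i-1}/\fh_i$. So the graded algebra is linearly isomorphic to some $\langle e_0,\dots,e_r\rangle$, with $X$ corresponding to $e_0$ and $\mathrm{ad}\,X$ to $\mathrm{ad}\,e_0$. Since $\mathrm{ad}\,e_0$ is injective in degrees $\ge0$, induction on the degree shows that all brackets correspond. As $[e_{r-1},e_r]=e_{2r-2}$, we get $r\le2$. If $r\ge1$, an element of $\fh$ lifting $e_1$ acts on $\fg$ with simple eigenvalues $-1,\dots,r-1$. Its eigenspaces identify $\fg$ with its graded algebra.
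\end{proof}

\begin{lemma}\label{lem:MC}
Assume that $dK\subset K\tau$, where $\tau=df$ for some $f\in K$ (so $\tau=0$ if $K=\CC$). Let $\omega\in V$ be non-zero and integrable. Then one of the following holds.
\begin{enumerate}
\item $d\omega=a\,\tau\wedge\omega$ for some $a\in K$.
\item There are $\eta_0\in K^*\omega$ and $\eta_1,\eta_2\in V$ such that
\begin{equation}\label{eq:MC}
d\eta_0=\eta_1\wedge\eta_0,\qquad d\eta_1=2\,\eta_2\wedge\eta_0,\qquad d\eta_2=\eta_2\wedge\eta_1,
\end{equation}
and either $\eta_2=0$ and $\eta_0\wedge\eta_1\ne0$, or $\eta_0\wedge\eta_1\wedge\eta_2\neq0$.
\end{enumerate}
In case {\rm(2)}, the foliation defined by $\omega$ lies in a pencil or a conic defined by elements of $V$.
\end{lemma}

\begin{proof}
If $\omega\in K\tau$, then $d\omega=0$ and (1) holds. Assume that $\omega\notin K\tau$.

Let $\fL$ be the $K$-span of the meromorphic vector fields on $B'$ dual to the $\theta_i$. It is closed under the bracket, and $V$ is its dual over $K$. The elements of $\fg=\ker\tau\subset\fL$ annihilate $K$, and $\tau$ is closed. Hence $\fg$ is an ideal of $\fL$ and a Lie algebra \emph{over $K$}. Since $\omega$ is integrable, $\ker\omega$ is closed under the bracket, and $\fh=\fg\cap\ker\omega$ is a subalgebra of codimension one in $\fg$. Let $\fa$ and $r$ be given by Lemma \ref{lem:lie}.

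Suppose that $r=0$. Then $d\omega(X,Y)=-\omega([X,Y])=0$ for $X,Y\in\fg$, so $d\omega=\tau\wedge\beta$ for some $\beta\in V$. If $\tau=0$, this is (1). If $\tau\neq0$, the equation $\omega\wedge\tau\wedge\beta=0$ gives $\beta\in K\omega+K\tau$, and (1) holds again.

Suppose that $r\in\{1,2\}$. We claim that, when $\tau\ne0$, the subspace $\fa$ is an ideal of $\fL$ and there is $D\in\ker\omega$ with
$$\tau(D)=1,\qquad [D,e_i]=0\ \text{ in }\fg/\fa\quad(0\le i\le r).$$
Take any $D\in\ker\omega$ with $\tau(D)=1$. The derivation $\mathrm{ad}\,D$ preserves $\fg$ and $\fh$, and satisfies $[D,gY]=D(g)Y+g[D,Y]$ for $g\in K$. It follows that $\fa+[D,\fa]$ is a $K$-subspace of $\fh$ and an ideal of $\fg$, so it equals $\fa$. Thus $\fa$ is an ideal of $\fL=\fg\oplus KD$, and $\mathrm{ad}\,D$ induces a derivation $\delta$ of $\fg/\fa$.

The map $\delta_0(\sum g_ie_i)=\sum D(g_i)e_i$ is also a derivation, since the structure constants are integers. The difference $\delta-\delta_0$ is $K$-linear. Every derivation of $\mathfrak{aff}_1$ or $\mathfrak{sl}_2$ is inner, so $\delta-\delta_0=\mathrm{ad}\,Y$ for some $Y\in\fg$. Both $\delta$ and $\delta_0$ preserve $\fh/\fa$, which is its own normalizer. Hence $Y\in\fh$, and replacing $D$ by $D-Y$ proves the claim.

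Now take the basis of $\fL$ formed by a basis of $\fa$, lifts of $e_0,\dots,e_r$ to $\fg$, and $D$ if $\tau\neq0$. Let $\eta_0,\dots,\eta_r\in V$ be the elements of the dual basis corresponding to the $e_i$, and put $\eta_2=0$ if $r=1$. Then $\ker\eta_0=\ker\omega$. On pairs of basis vectors we have $d\eta_i(X,Y)=-\eta_i([X,Y])$, which vanishes as soon as one of them lies in $\fa$ or equals $D$. The relations $[e_0,e_1]=e_0$, $[e_0,e_2]=2e_1$ and $[e_1,e_2]=e_2$ give \eqref{eq:MC}.

Finally, for $s\in\CC$ the form $\eta(s)=\eta_0+s\eta_1+s^2\eta_2$ satisfies $d\eta(s)=(\eta_1+2s\eta_2)\wedge\eta(s)$. It is therefore integrable, and so is its leading coefficient. This gives a pencil if $r=1$ and a conic if $r=2$.
\end{proof}

\section{Examples with few foliations}\label{sec:examples}
This section is not needed for the proof of Theorem \ref{main}. It shows that the statement cannot be improved in several directions.

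\begin{lemma}\label{lem:real}
Let $N$ be a connected linear algebraic group of dimension $n\ge2$, with Lie algebra $\fn$. Let $R$ be a connected linear algebraic group acting algebraically on $N$ by automorphisms. There is an $n$-dimensional manifold $S$, containing a smooth rational curve with ample normal bundle, such that $\MM(S)=\CC$ and the distributions on $S$ correspond bijectively to the $R$-invariant subspaces of $\fn$. The bijection is induced by a biholomorphism between open subsets of $S$ and $N$, and foliations correspond to subalgebras.
\end{lemma}

\begin{proof}
The group $G=N\rtimes R$ acts on $N$ by left translations and automorphisms. Its invariant distributions are the left invariant ones given by $R$-invariant subspaces of $\fn$, and such a distribution is integrable exactly when the subspace is a subalgebra. Put $m=\dim G$. For $A_1,\dots,A_m\in\mathrm{Lie}(G)$, seen as vector fields on $N$, consider on $\CC\times N$ the rational vector field
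$$v=\partial_t+\sum_{j=1}^m\frac{A_j}{t-j}.$$
Its monodromy at $t=0$ is generated by elements $M_j=\exp(2\pi iA_j+O(|A|^2))$ of $G$. By the inverse function theorem, every $m$-tuple close to the identity is obtained in this way. Take $M_j=\exp(\epsilon Y_j)$, where $(Y_j)$ is a basis of $\mathrm{Lie}(G)$ and $\epsilon$ is small. For all but countably many $\epsilon$, the Zariski closure of the group generated by $M_j$ contains $\exp(\CC Y_j)$. The monodromy is then Zariski dense in $G$ (compare \cite{TT}).

As $N$ is a rational variety, $v$ defines a foliation by curves on a birational model $\Pp^{n+1}$ of $\CC\times N$. Lines form a family of dimension $2n$. Those meeting the singular set form a family of dimension at most $2n-1$, and those tangent to a leaf form one of dimension at most $n+1<2n$. Choose a line $\ell$ in neither family. By \cite[Proposition 3.1]{FLP}, there are a connected neighborhood $U$ of $\ell$ and a surjective submersion $\pi:U\to S$ onto a manifold, whose fibres are the leaves in $U$ and which embeds $\ell$. The normal bundle of $\pi(\ell)$ is a quotient of $\mathcal O(1)^{n}$, so it is ample.

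Every meromorphic function on $U$ is rational \cite[Theorem 3.3]{HM}. Applying this to ratios of Pl\"ucker coordinates, we see that every distribution on $U$ is algebraic. Thus $\pi^*$ identifies the distributions on $S$ with the algebraic distributions on $\CC\times N$ which contain $v$ and are invariant by its flow. Such a distribution is determined by its trace $\DD$ on $\{0\}\times N$. The stabilizer of $\DD$ in $G$ is Zariski closed and contains the monodromy, so $\DD$ is $G$-invariant. Conversely, a $G$-invariant $\DD$ is the trace of the distribution spanned by $\DD$ and $v$, which is invariant by the flow of $v$.

Near a generic point of $U$, a slice $\{t\}\times N$ is mapped biholomorphically by $\pi$ onto an open subset of $S$, and this map induces our bijection. In the same way, a meromorphic function on $S$ gives a $G$-invariant rational function on $N$, so it is constant.
\end{proof}

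For $N=\CC^n$ and $R=(\CC^*)^n$ we get exactly $n$ foliations of codimension one, as in \cite{FR}.

\medskip
{\bf A conic and no pencil.}
Take $N=SL_2(\CC)$ and $R$ trivial. Then $\Fol(S)$ is the conic of Borel subalgebras of $\mathfrak{sl}_2$. So conics cannot be omitted from Theorem \ref{main}.

\medskip
{\bf Three foliations and infinitely many distributions.}
Let $N$ be the unipotent group whose Lie algebra has basis $u_1,\dots,u_4$ and only non-zero bracket $[u_1,u_2]=u_3$. Let $R=(\CC^*)^2$ act with characters $a,b,ab,ab$. The invariant hyperplanes are the kernels of $u_1^*$, of $u_2^*$, and of the forms $xu_3^*+yu_4^*$. A hyperplane of the last kind is a subalgebra exactly when $x=0$. Thus $\Fol(S)$ has three elements, while $S$ has a one-parameter family of distributions of codimension one.

\medskip
We now turn to foliations of intermediate dimension.

\begin{thm}\label{thm:murphy}
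Let $p\ge4$ and let $Z$ be a projective algebraic set. There is a connected manifold $S$ whose foliations of dimension $p$ are parametrized bijectively by $Z$.
\end{thm}

\begin{proof}
After a Veronese embedding, we may write $Z=\{[a]\in\Pp(A):q(a,a)=0\}$ for a symmetric bilinear map $q:A\times A\to A'$ between finite dimensional vector spaces. Put $E=\CC^p$ and $R=GL(E)$. Consider the nilpotent Lie algebra
$$\fn=(A\otimes E)\oplus\bigl(A'\otimes\textstyle\bigwedge^2E\bigr),\qquad [a\otimes u,\,b\otimes w]=q(a,b)\otimes(u\wedge w),$$
in which the second summand is central. The $R$-module $\bigwedge^2E$ is irreducible of dimension greater than $p$. Hence the invariant subspaces of dimension $p$ are the spaces $a\otimes E$ with $[a]\in\Pp(A)$. Such a subspace is a subalgebra if and only if $q(a,a)=0$. We conclude by applying Lemma \ref{lem:real} to the unipotent group with Lie algebra $\fn$.
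\end{proof}

Taking $p=4$ and the $m$ quadrics $a_i^2=a_0^2$ in $\Pp^m$, we obtain:

\begin{cor}
For every $m\ge1$ there is a connected manifold of dimension $10m+4$ with exactly $2^m$ foliations of dimension $4$.
\end{cor}

\section{The case of $n+1$ foliations}
Any $n+1$ foliations fail to be in general position. Moreover, a foliation of codimension one is determined by a germ of holomorphic $1$-form at a fixed point, so $\Fol(S)$ has at most the cardinality of the continuum. The first part of Theorem \ref{main} is therefore contained in the next statement.

\begin{thm}\label{thm:dependent}
Let $\FF_0,\dots,\FF_k\in\Fol(S)$ be distinct and not in general position. Then $\Fol(S)$ contains a pencil or a conic. It can be chosen so that each of its members contains the intersection of the $\FF_i$, and is preserved by every local biholomorphism which preserves each $\FF_i$.
\end{thm}

\begin{proof}
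We may assume that the $\FF_i$ form a circuit. Let $\omega_0=\omega_1+\dots+\omega_k$ be given by Lemma \ref{lem:circuit}, and let $W$ be the span of these forms. If a local biholomorphism $\varphi$ preserves each $\FF_i$, then $\varphi^*\omega_i=h_i\omega_i$, and the relation forces $h_0=\dots=h_k$. So, if all elements of $W$ are integrable, the pencil spanned by $\omega_1$ and $\omega_2$ has the required properties.

Otherwise, Theorem \ref{thm:normal} provides $\theta_1,\dots,\theta_k$, and we have $K$ and $V$ as in Section \ref{sec:normal}. Put $\theta_0=\theta_1+\dots+\theta_k$, which defines $\FF_0$. The elements of $V$ vanish on the intersection of the $\FF_i$, and they are fixed by $\varphi$ by Remark \ref{rem:sym}. So it is enough to find a pencil or a conic defined by elements of $V$.

If there are $f,g\in K$ with $df\wedge dg\ne0$, take the pencil $a\,df+b\,dg$. If not, $dK\subset K\tau$ for some $\tau=df$ with $f\in K$, and Lemma \ref{lem:MC} applies to each $\theta_i$. We are done unless
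$$d\theta_i=a_i\,\tau\wedge\theta_i,\qquad a_i\in K,\quad 0\le i\le k.$$
Assume that this holds. When $\tau=0$, the forms $\theta_1$ and $\theta_2$ are closed and span a pencil.

Suppose that $\tau\ne0$. The foliations being distinct, at most one $\theta_i$ lies in $K\tau$. Hence at least $k$ of them have non-zero image in $V/K\tau$, which has dimension $k-1$ over $K$. Choose a minimal linear relation among these images:
$$\sum_{i\in I}f_i\theta_i=g\,\tau,\qquad f_i\in K^*,\quad g\in K,\quad |I|\ge2 .$$
Since $df_i\in K\tau$, the forms $\xi_i=f_i\theta_i$ satisfy $d\xi_i=b_i\,\tau\wedge\xi_i$ with $b_i\in K$. The form $g\tau$ is closed, so differentiating the relation gives $\tau\wedge\sum b_i\xi_i=0$. This means that $\sum b_i\xi_i\in K\tau$. By minimality of $I$, all the $b_i$ are equal to the same $b\in K$. Take $i\ne j$ in $I$. Then $\xi_i\wedge\xi_j\neq0$, and every $\xi\in\CC\xi_i+\CC\xi_j$ satisfies $d\xi=b\,\tau\wedge\xi$. These forms define a pencil.
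\end{proof}

\begin{cor}\label{cor:relative}
Let $S$ be a connected complex manifold of dimension $n$.
\begin{itemize}
\item The number of foliations of codimension one containing a given distribution of codimension $q$ is at most $q$, or is the continuum.
\item The number of foliations of codimension one fixed by every member of a given set of meromorphic self-maps of $S$ of generic rank $n$ is at most $n$, or is the continuum.
\end{itemize}
\end{cor}

\begin{proof}
In the first case, $q+1$ such foliations are never in general position. In the second case, each map is a biholomorphism near a generic point, and invariance can be tested there. Both statements follow from Theorem \ref{thm:dependent}.
\end{proof}

It remains to describe $\Fol(S)$ when $\MM(S)=\CC$.

\begin{proof}[Proof of the second part of Theorem \ref{main}]
Consider on $\Fol(S)$ the equivalence relation generated by belonging to a common circuit. In each class choose a maximal subset in general position, and call its cardinality the rank of the class. The union of these subsets contains no circuit, so the ranks add up to at most $n$. It is enough to show that a class $\mathcal C$ of rank $k$ is a union of at most $k$ linear systems and conics. A class of rank one is a point, so we assume $k\ge2$.

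By Lemma \ref{lem:circuit}, all members of $\mathcal C$ are defined by meromorphic sections of one bundle $\Omega^1_S\otimes L$. Let $\omega_1,\dots,\omega_k$ define the chosen subset, and let $W$ be their span. By $(*)$ and the assumption $\MM(S)=\CC$, every member of $\mathcal C$ is defined by an element of $W$. Conversely, a non-zero integrable element of $W$ is either proportional to some $\omega_i$, or forms a circuit with those $\omega_i$ which occur in it. So $\mathcal C$ is the set of integrable points of $\Pp(W)$.

The space $W$ is indecomposable. Indeed, suppose that $W=W'\oplus W''$ and that $W'\cup W''$ contains all integrable elements. By minimality, each circuit of $\mathcal C$ lies in $\Pp(W')$ or in $\Pp(W'')$. The whole class $\mathcal C$ then lies in one of them, and the other summand is zero.

If all elements of $W$ are integrable, $\mathcal C$ is a linear system. Otherwise we apply Theorem \ref{thm:normal}, with $K=\CC$ and $\tau=0$. The space $V=\sigma W$ is dual to a complex Lie algebra $\fg$ of dimension $k$, which acts on $V$ by $X\cdot\omega=\iota_Xd\omega$. We must now count the families of subalgebras of codimension one (compare \cite{Hof2}). For a closed form $\alpha\in V$, put
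$$V_\alpha=\{\omega\in V:\ d\omega=\alpha\wedge\omega\}.$$
By Lemma \ref{lem:MC}, $\mathcal C$ is the union of the following sets. To each of them we attach a simple subquotient of the $\fg$-module $V$.
\begin{itemize}
\item The linear system $\Pp(V_0)$, if $V_0\ne0$. Here $V_0$ is a trivial submodule, and we attach the trivial module.
\item The linear systems $\Pp(V_\alpha)$ with $V_\alpha\not\subset V_0$. For $\omega\in V_\alpha\setminus V_0$ we have $X\cdot\omega=\alpha(X)\omega-\omega(X)\alpha$. So $\omega$ spans a submodule of $V/V_0$, with character $\alpha\neq0$.
\item The conics contained in the planes $\Pp(P)$, where $P\subset V$ has a basis $\eta_0,\eta_1,\eta_2$ satisfying \eqref{eq:MC}. Each $P$ carries exactly one conic, since $\sum x_i\eta_i$ is integrable if and only if $x_1^2=x_0x_2$. The space $P$ is the coadjoint module of $\fg/P^\perp\simeq\mathfrak{sl}_2$. It is simple, and it is determined by its kernel $P^\perp\subset\fg$.
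\end{itemize}
These simple modules are pairwise non-isomorphic. By the Jordan--H\"older theorem there are at most $\dim V=k$ of them.
\end{proof}

\end{document}
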